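# A short proof of the radius dichotomy for Matching Cut

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lucke, Paulusma and Ries proved that Matching Cut is polynomial-time solvable for graphs of radius at most 2 and NP-complete for graphs of radius at most $r$, for every $r\ge3$. We give a short, self-contained proof of both halves. The algorithm solves one explicit 2-SAT instance per vertex, with no propagation rules and no separate cases. The hardness proof is a direct reduction from 3-SAT in which each clause is encoded by two three-vertex paths. A small change to this reduction proves NP-completeness for bipartite graphs of radius 3, which answers a question of the same authors.

## 1. Introduction

Graphs are finite, simple and connected, with $n$ vertices and $m$ edges. A *matching cut* is a matching that consists of all edges between the two parts of a partition of the vertex set into two non-empty sets. Matching Cut is the problem of deciding whether a given graph has one. A graph has *radius at most $r$* if some vertex is within distance $r$ of every vertex.

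We give a new proof of the following theorem.

**Theorem 1** (Lucke, Paulusma and Ries [11]). *Matching Cut for graphs of radius at most $r$ is polynomial-time solvable if $r\le2$ and NP-complete if $r\ge3$.*

### Previous work

Chvátal [3] proved that Matching Cut is NP-complete. Borowiecki and Jesse-Józefczyk [2] solved it in polynomial time for diameter 2. Le and Le [7] gave a simpler algorithm for diameter 2 and proved NP-completeness for diameter 3.

The simplest proof of Theorem 1 that we know of is the original one. Later work on related problems [9, 10, 12] continues to use its machinery. After treating radius 1 separately, its algorithm has four ingredients:

1. A separate procedure, justified by a recolouring argument, handles cuts that keep a central vertex and all its neighbours on one side.
2. For the other cuts, the five propagation rules of [7], which maintain four vertex sets, are applied exhaustively. A lemma of [7] shows that this is safe.
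3. Each component of the undecided part of the graph is shown to lie on one side of the cut.
4. A second lemma of [7] reduces what remains to 2-SAT, using five families of clauses. It assumes that the rules have been exhausted.

The hardness half is quoted from [7]. There it is proved by a reduction from unrestricted Matching Cut, so it also depends on Chvátal's theorem.

### What is new

Our proof uses only two textbook facts: 2-SAT is solvable in linear time [1], and 3-SAT with three distinct literals per clause is NP-complete [5].

**The algorithm** (Section 3) guesses a vertex that is nearest to the centre among those on the other side of the cut. This one guess covers all cuts, so ingredient 1 and the radius-1 case disappear. It also decides enough vertices at once that the definition of a matching cut is already a 2-SAT instance. Ingredient 2 therefore disappears, and ingredient 4 becomes immediate. We keep the short observation behind ingredient 3, which appears in [4, 11], and the idea of finishing with 2-SAT, which is from [7].

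**The hardness proof** (Section 4) replaces the chain of two reductions by one short reduction from 3-SAT. Cliques are standard gadgets for variables and truth values [4, 8], and joining every two cliques by an edge to obtain diameter 3 is an idea from [7]. The simplification is that every constraint is a single three-vertex path.

Both halves treat a matching cut as a 2-colouring with no alternating three-vertex path. This description appears in [7]. Kalyanasundaram and Kumar [6] use it for the more general conflict-free cuts. In a parameterized algorithm, they also observe that fixing one colour on such a path leaves a 2-SAT constraint.

Section 5, which is not needed for Theorem 1, gives two by-products:

- The algorithm can be implemented in $O(nm)$ time. The algorithm of [11] makes $O(n)$ calls to an $O(nm)$-time routine.
- Matching Cut is NP-complete for bipartite graphs of radius 3. This answers Open Problem 1 of [11], repeated in [9]. We know of no earlier solution. Hardness was known for bipartite graphs of radius 4 [7].

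## 2. Colourings

A *colouring* gives each element of a set one of two colours. An ordered triple $(a,b,c)$ *alternates* if the colour of $b$ differs from the colours of both $a$ and $c$. In particular, a triple whose ends have different colours does not alternate.

A colouring of the vertices of a graph is *valid* if it uses both colours and no three-vertex path, induced or not, alternates. The second condition says that each vertex has at most one neighbour of the other colour. Equivalently, the edges between the two colour classes form a matching. Hence

> a graph has a matching cut if and only if it has a valid colouring.

Validity can be checked in polynomial time, so Matching Cut is in NP.

We write $N[v]$ for the set consisting of $v$ and its neighbours.

## 3. Radius at most 2

Let $u$ be a vertex of $G$ within distance 2 of every vertex. For a vertex $v\ne u$, put

$$R=N[u]\setminus\{v\},\qquad B=N[v]\setminus R,\qquad Z=V(G)\setminus(N[u]\cup N[v]).$$

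These sets partition $V(G)$, with $u\in R$ and $v\in B$. Consider the following conditions on a red–blue colouring of $G$.

- **(a)** All of $R$ is red and all of $B$ is blue.
- **(b)** Adjacent vertices of $Z$ have the same colour.
- **(c)** No three-vertex path with a vertex in $R\cup B$ alternates.

**Lemma 2.** *$G$ has a valid colouring if and only if, for some $v\ne u$, it has a colouring satisfying (a)–(c).*

*Proof.* Suppose a colouring satisfies (a)–(c). By (a) it uses both colours. By (b) no path inside $Z$ alternates, and by (c) no other path does. So it is valid.

Conversely, take a valid colouring and name the colours so that $u$ is red. Let $v$ be a blue vertex nearest to $u$. Condition (c) holds by validity.

If $u$ has a blue neighbour, that neighbour is unique and therefore equals $v$. So $R$ is red. The vertex preceding $v$ on a shortest path from $u$ lies in $R$, so it is the only red neighbour of $v$. Hence $B$ is blue, and (a) holds.

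Every $z\in Z$ has a common neighbour with $u$. This neighbour is not $v$, since $z\notin N[v]$, so it lies in $R$ and is red. A blue vertex of $Z$ can therefore have no red neighbour in $Z$. This is (b). ∎

For a given $v$, fix the colours of $R\cup B$ by (a), and regard the colours of the vertices of $Z$ as Boolean variables. Each edge in (b) and each path in (c) gives a constraint on at most two variables. Writing one clause for each assignment that a constraint forbids gives a 2-SAT instance of size $O(n^3)$. (An alternating path inside $R\cup B$ gives the empty clause.)

The algorithm finds $u$ by breadth-first search from each vertex, and accepts if one of these $n-1$ instances is satisfiable. It runs in polynomial time and is correct by Lemma 2. This proves Theorem 1 for $r\le2$.

## 4. Radius 3

Let $\varphi$ be a 3-SAT formula with at least one clause. Introduce the *labels* $T$ and $F$, labels $x$ and $\bar x$ for each variable $x$, and a label $C$ for each clause $C$. List the following triples of labels:

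$$
\begin{array}{lll}
(1)\quad & (T,a,F) & \text{for each label } a\ne T,F;\\
(2) & (x,F,\bar x) & \text{for each variable } x;\\
(3) & (p,C,q)\ \text{ and }\ (C,T,s)\quad & \text{for each clause } C=p\lor q\lor s.
\end{array}
$$

Call a colouring of the labels *good* if it uses both colours and no listed triple alternates.

**Lemma 3.** *$\varphi$ is satisfiable if and only if the labels have a good colouring.*

*Proof.* Given a satisfying assignment, use the colours *true* and *false*. Colour $T$ true, $F$ false, each literal by its value, and each clause $C=p\lor q\lor s$ by the value of $p\lor q$. The triples in (1) and (2) have ends of different colours. In (3), $C$ agrees with $p$ or $q$, and $T$ agrees with $C$ or $s$. So the colouring is good.

Conversely, take a good colouring. If $T$ and $F$ had the same colour, then by (1) every label would have that colour. So they differ. Call the colour of $T$ true and that of $F$ false. By (2), no two complementary literals are both coloured true, so some assignment satisfies all literals coloured true. By (3), for each clause $C=p\lor q\lor s$, one of $C$ and $s$ is coloured true, and if $C$ is, then so is $p$ or $q$. Hence the assignment satisfies $\varphi$. ∎

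Now build a graph $G$, in polynomial time, as follows.

1. Take vertex-disjoint paths with labelled vertices: a path labelled $a,b,c$ for each listed triple $(a,b,c)$, and an edge labelled $a,b$ for each pair of distinct labels.
2. For each label $a$, make the vertices labelled $a$ into a clique $Q_a$.

Every two of these cliques are joined by an edge. So $G$ has diameter at most 3, and hence radius at most 3.

There are at least four labels, so each $Q_a$ has at least three vertices. A triangle that uses both colours contains an alternating path. Thus every valid colouring of $G$ is constant on each $Q_a$, that is, it comes from a colouring of the labels.

Under any colouring that comes from the labels, only edges from step 1 can join different colours. The paths of step 1 are vertex-disjoint, so $G$ has an alternating path exactly when some listed triple alternates. The valid colourings of $G$ therefore correspond exactly to the good colourings of the labels.

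By Lemma 3, $G$ has a matching cut if and only if $\varphi$ is satisfiable. Since $G$ has radius at most $r$ for every $r\ge3$, this completes the proof of Theorem 1. ∎

Graphs of diameter at most 2 have radius at most 2, and the graph just built has diameter at most 3. So the same argument also proves the diameter dichotomy of [2, 7].

## 5. Two by-products

**Proposition 4.** *Matching Cut can be solved in $O(nm)$ time for graphs of radius at most 2.*

*Proof.* Finding $u$ takes $O(nm)$ time. It therefore suffices to express (a)–(c), for each $v$, by a 2-SAT instance that can be built in $O(m)$ time.

Condition (b) needs $O(m)$ clauses. Given (a) and (b), only edges with an end in $R\cup B$ can join different colours. For such an edge, the statement "its ends have different colours" is a literal or a constant. Condition (c) then says that, at each vertex, at most one of the statements $\ell_1,\dots,\ell_d$ belonging to these edges is true.

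We express this by the standard sequential encoding [13]. Take new variables $y_1,\dots,y_d$ and the clauses

$$\ell_i\to y_i,\qquad y_i\to y_{i+1},\qquad y_i\to\neg\ell_{i+1}\qquad(1\le i<d).$$

If $\ell_i$ is true, these clauses force every later $\ell_j$ to be false. If at most one $\ell_i$ is true, they are satisfied by $y_i=\ell_1\lor\dots\lor\ell_i$. Summing over all vertices gives $O(m)$ clauses. ∎

**Theorem 5.** *Matching Cut is NP-complete for bipartite graphs of radius 3.*

*Proof.* We use the labels of Section 4 and replace the cliques by complete bipartite graphs. Take vertex-disjoint paths with the following label sequences:

- $(T,a,F)$ for each label $a\ne T,F$;
- $(x,F,\bar x)$ for each variable $x$;
- $(F,p,C,q,F)$ and $(F,C,T,s,F)$ for each clause $C=p\lor q\lor s$;
- two copies of $(a,F)$ for each label $a\ne F$.

Along each path, call the vertices alternately *odd* and *even*, so that those labelled $F$ are odd. Add three new odd vertices of each label, and two new even vertices $u,u'$ labelled $F$. Finally, join every even vertex to every odd vertex with the same label. The resulting graph $H$ is bipartite, and each label occurs on at least two even and at least three odd vertices.

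*Radius.* The vertex $u$ is adjacent to every odd vertex labelled $F$. By inspection of the construction, every even vertex has an odd neighbour labelled $F$. Every odd vertex has an even neighbour. Hence every vertex is within distance 3 of $u$.

The radius is exactly 3. In a bipartite graph of radius at most 2, some vertex is adjacent to the whole opposite side. But the neighbours of a vertex of $H$ carry at most three labels, while each side carries at least four.

*Valid colourings come from the labels.* Fix a valid colouring of $H$ and consider the vertices with one given label. Suppose two even ones had different colours. Each of three odd ones would then differ in colour from one of these two, so one of the two would have two neighbours of the other colour. Hence the even ones share a colour. Each odd one is adjacent to at least two of them, so it has this colour too.

*Equivalence.* As in Section 4, the valid colourings of $H$ now correspond to the colourings of the labels that use both colours and in which no three consecutive labels of a listed sequence alternate. These consecutive triples are the triples (1)–(3) together with

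$$(F,p,C),\qquad(C,q,F),\qquad(F,C,T),\qquad(T,s,F)$$

for each clause $C=p\lor q\lor s$. So a valid colouring of $H$ gives a good colouring, and then $\varphi$ is satisfiable by Lemma 3.

Conversely, suppose $\varphi$ is satisfiable, and take the good colouring constructed in the proof of Lemma 3. The first two extra triples could alternate only if $C$ were false while $p$ or $q$ were true. This is impossible, because $C$ has the value of $p\lor q$. The last two have ends of different colours. Hence $H$ has a valid colouring. ∎

Thus the dichotomy of Theorem 1 holds unchanged for bipartite graphs.
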